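# Rigid presentations and families of stable modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every integral weight $\theta$ of a finite-dimensional algebra is of exactly one of two kinds: it is the $g$-vector of a rigid presentation, or there are infinitely many $\theta$-stable modules of one dimension vector. Consequently, Demonet's conjecture and the stable second Brauer–Thrall conjecture are equivalent, algebra by algebra. A deterministic polynomial-time algorithm decides which case occurs and, in the first case, writes the rigid presentation as a forest. It also decides the open orbit condition for multisegments. The proof turns the first continuous parameter of a matrix reduction into a family of modules, and then extracts stable subquotients by a codimension estimate.

## 1. Introduction

Fomin, Pylyavskyy, Shustin and Thurston [FPST] attach a quiver to each real morsification of a plane curve singularity. They show that the singularity is simple exactly when the quiver is of finite type. Casals [Ca] goes beyond finite type by studying the mutation class through the representations of a quiver with potential. In that language, cluster monomials give rigid presentations over the Jacobian algebra. Their $g$-vectors fill the weight lattice in finite type, and otherwise they do not. This leads to a question that makes sense for any algebra.

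> **Main Question.** What prevents a weight from being the $g$-vector of a rigid presentation, and how can one tell?

Let $A$ be a basic finite-dimensional algebra over an algebraically closed field $\Bbbk$, with $n$ simple modules. A *weight* is an element $\theta\in K_0(\operatorname{proj}A)\cong\mathbb Z^n$. Write $\theta=[P_0]-[P_1]$, where the projectives $P_0,P_1$ have no common summand, and let $|\theta|$ be the number of indecomposable summands of $P_0\oplus P_1$. For a module $B$, put
$$\theta(B)=\dim\operatorname{Hom}(P_0,B)-\dim\operatorname{Hom}(P_1,B).$$

- The weight $\theta$ is *rigid* if there is a map $x:P_1\to P_0$ such that every map $P_1\to P_0$ equals $g_0x-xg_1$ for some $g_i\in\operatorname{End}(P_i)$. The rigid weights are the integer points of the $g$-vector fan [AIR, DF].
- A nonzero module $S$ is *$\theta$-stable* if $\theta(S)=0$ and $\theta(S')<0$ for every proper nonzero submodule $S'$ [Ki].
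- The weight $\theta$ is *movable* if infinitely many pairwise non-isomorphic $\theta$-stable modules have the same dimension vector.

> **Main Theorem.**
> 1. Every weight of $A$ is either rigid or movable, and no weight is both.
> 2. Suppose that $A$ is given by structure constants in $\mathbb Q$ or in a finite field. Then a deterministic algorithm decides which case holds, in time polynomial in $|\theta|$ and in the size of the input. In the rigid case it returns a rigid presentation and its indecomposable summands.

Part (1) bears on the Brauer–Thrall problems for bricks. Suppose that $A$ is $\tau$-tilting infinite.

- Demonet's conjecture [De] predicts a non-rigid weight.
- The conjecture of Mousavand [Mo] and Schroll–Treffinger–Valdivieso [STV] predicts infinitely many bricks of one dimension.
- Pfeifer's stable second Brauer–Thrall conjecture [Pf] predicts a movable weight.

Pfeifer showed that the third implies the first. He proved the converse for the $E$-tame algebras of Asai and Iyama [AI]. Asai [As] showed that a weight with no stable modules at all is rigid. These are the closest results that I know. The Main Theorem gives the converse for every algebra and at every individual weight. In particular, the first conjecture implies the other two.

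Part (2) is proved for arbitrary bimodule problems, and so it applies to preprojective varieties. Lapid and Mínguez [LM1, LM2], following Geiss and Schröer [GS], conjectured that an open orbit in the component of a multisegment is equivalent to irreducibility of the square of the associated representation of $p$-adic $GL_N$. The orbit condition can be tested at a random point. Corollary 7.1 gives a deterministic polynomial-time test for all multisegments. I am not aware of an earlier one.

The difficulty in part (1) is that $\operatorname{Aut}(P_1)\times\operatorname{Aut}(P_0)$ is not reductive. A non-rigid weight gives a non-constant rational invariant on $\operatorname{Hom}(P_1,P_0)$, but such an invariant need not come from modules. Section 8.1 has an example. The proof combines two ideas.

(i) We reduce a general presentation until the *first* continuous parameter appears, as a matrix up to conjugation. For each scalar $\lambda$ we build a module $B_\lambda$ that detects whether this matrix has eigenvalue $\lambda$. The same $B_\lambda$ works for all multiples $k\theta$. This is done in Sections 2 and 4.

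(ii) For a fixed module and large $k$, only the stable subquotients can detect a hypersurface of presentations of weight $k\theta$. This is proved in Section 3.

The reduction steps are the classical ones for matrix problems [Dr, CB1], and Section 5 runs them in the form due to Belitskii and Sergeichuk [Be, Se]. Related searches for dense orbits of Borel groups appear in [BH, Go]. The estimate in (ii) sharpens the dimension count of Schofield [Sc] and Crawley-Boevey [CB2], which Fei [Fe] applied to presentations. The modules $B_\lambda$ are built in the manner of free realizations of pp formulas [Pr].

Section 6 assembles the proof. Sections 7 and 8 contain applications and comments.

**Scope.** My initial aim was to show that all rigid objects of the cluster categories above, and of their analogues in other Dynkin types, are reachable by mutation. I did not achieve this. The article does not settle that problem, the conjecture of [FPST], or Demonet's conjecture itself.

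**Conventions.** The characteristic of $\Bbbk$ is arbitrary. Modules are finite-dimensional, $D=\operatorname{Hom}_\Bbbk(-,\Bbbk)$, and $\nu=D\operatorname{Hom}_A(-,A)$. Maps compose from right to left. The empty set has infinite codimension. Structure constants refer to a basis consisting of primitive idempotents $e_i$ and bases of the spaces $e_j(\operatorname{rad}A)e_i$.

## 2. Reductions of bimodules

This section shows that the absence of a rigid element is always witnessed by a matrix up to conjugation.

Let $G$ be a finite-dimensional algebra and $H$ a finite-dimensional $G$-bimodule. The group $G^\times$ acts on $H$ by conjugation. Put $[g,x]=gx-xg$, and call $x\in H$ *rigid* if $[G,x]=H$.

The stabilizer of $x$ is the unit group of the algebra $\{g:[g,x]=0\}$. Hence the orbit of $x$ has dimension $\dim[G,x]$, and $x$ is rigid exactly when its orbit is dense. The non-rigid elements form a closed invariant set.

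For a weight $\theta$ we take
$$G=\operatorname{End}(P_1)\times\operatorname{End}(P_0),\qquad H=\operatorname{Hom}(P_1,P_0),\qquad gx=g_0x,\qquad xg=xg_1. \tag{2.1}$$

### 2.1. Reductions and their slices

**Definition 2.1.** A *reduction* of $(G,H)$ consists of an element $x\in H$ and subspaces $H=H_0\supseteq H_1\supseteq\dots\supseteq H_t$. Setting
$$S_s=\{g\in G:[g,x]\in H_s\},$$
we require, for all $s<t$, that

- (R1) $S_sH_{s+1}+H_{s+1}S_s\subseteq H_{s+1}$;
- (R2) $[S_s,x]+H_{s+1}=H_s$.

The affine space $x+H_t$ is the *slice* of the reduction.

Since $g\mapsto[g,x]$ is a derivation, $G=S_0\supseteq S_1\supseteq\dots\supseteq S_t$ are subalgebras. Moreover, $H_t$ is an $S_t$-bimodule.

**Lemma 2.2.** *Fix a reduction.*

1. *Replacing $x$ by any point of the slice gives a reduction with the same algebras $S_s$.*
2. *A closed invariant subset of $H$ of codimension at least $c$ meets the slice in codimension at least $c$.*
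3. *For $k\ge1$, the scalar matrix $x\cdot 1_k$ and the subspaces $M_k(H_s)$ form a reduction of $(M_k(G),M_k(H))$, with algebras $M_k(S_s)$.*
4. *Let $X\in x\cdot1_k+M_k(H_t)$ and $y\in x+H_t$. Then for $s\le t$, writing elements of $G^k$ and $H^k$ as columns,*
$$\{\varphi\in G^k:X\varphi-\varphi y\in H_s^k\}=S_s^k .$$

*Proof.* (1) Let $x'\in x+H_t$ and $s<t$. For $g\in S_s$, condition (R1) gives $[g,x'-x]\in H_{s+1}$. So $x$ and $x'$ define the same map $S_s\to H_s/H_{s+1}$. This map is surjective with kernel $S_{s+1}$, and the claim follows by induction on $s$.

(2) By (1) and (R2), we have $[G,x']+H_t=H$ for every $x'$ in the slice. Thus the action map $G^\times\times(x+H_t)\to H$ is smooth. The preimage of a closed invariant set $Y$ is $G^\times\times(Y\cap(x+H_t))$, and it has codimension at least that of $Y$.

(3) The conditions can be checked entry by entry.

(4) Apply (3) in size $k+1$. Then apply (1) to the point $\operatorname{diag}(X,y)$ and read off the upper right block. ∎

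### 2.2. Loops

**Definition 2.3.** A *loop* of a reduction is an $S_t$-sub-bimodule $H'\subset H_t$ with $[S_t,x]\subseteq H'$, together with a bimodule isomorphism
$$H_t/H'\cong\operatorname{End}_\Bbbk(W),$$
where $W$ is a simple $S_t$-module.

**Proposition 2.4.** *Exactly one of the following holds.*

1. *Some reduction has $H_t=0$, and its element $x$ is rigid.*
2. *Some reduction has a loop, and $H$ has no rigid element.*

*Proof.* If $H_t=0$, then $x$ is rigid by (R2).

Suppose that a reduction has a loop, and let $x'$ lie in its slice. By Lemma 2.2(1), $[G,x']\cap H_t=[S_t,x']$. The image of this space in $\operatorname{End}(W)$ consists of commutators, so it is a proper subspace. Hence the slice is contained in the non-rigid locus. By Lemma 2.2(2), that locus is all of $H$.

It remains to construct a reduction of one of the two kinds. Start with $t=0$ and $x=0$. If $H_t\neq0$, choose a maximal proper $S_t$-sub-bimodule $H'\subset H_t$. Then
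$$L=H_t/H'\cong\operatorname{Hom}_\Bbbk(W,W')$$
for simple $S_t$-modules $W,W'$. Let $\delta:S_t\to L$ be the derivation induced by $[-,x]$. The radical of $S_t$ kills $L$ on both sides, so the restriction of $\delta$ to the radical is a bimodule map. Its image is therefore $L$ or $0$.

If the image is $L$, then $H_{t+1}=H'$ extends the reduction.

If the image is $0$, then $\delta$ factors through a product of matrix algebras and is inner. After subtracting an element of $H_t$ from $x$, we may assume that $\delta=0$. If $W\cong W'$, we have a loop.

Otherwise $S_t\to\operatorname{End}(W)\times\operatorname{End}(W')$ is surjective. Add to $x$ a lift of a map $f:W\to W'$ of maximal rank. Since $f$ is injective or surjective, every map $W\to W'$ has the form $g'f-fg$. So $H_{t+1}=H'$ again extends the reduction.

Each extension lowers $\dim H_t$, so the process terminates. ∎

## 3. Jumping loci of Hom spaces

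We now determine which part of a module can be responsible for a jump of Hom dimension along a hypersurface. Fix a weight $\theta$ and use the notation (2.1). Thus $M_k(H)=\operatorname{Hom}(P_1^k,P_0^k)$.

For $X\in M_k(H)$ and a module $B$, let $h^0(X,B)$ and $h^1(X,B)$ be the dimensions of the kernel and cokernel of
$$\operatorname{Hom}(P_0^k,B)\longrightarrow\operatorname{Hom}(P_1^k,B),\qquad\phi\longmapsto\phi X .$$
Both are upper semicontinuous in $X$ and constant on orbits. We have
$$h^0(X,B)=\dim\operatorname{Hom}(\operatorname{coker}X,B),\qquad h^0(X,B)-h^1(X,B)=k\theta(B).$$
A short exact sequence of modules gives a six-term exact sequence of these kernels and cokernels.

### 3.1. A codimension estimate

**Lemma 3.1.** *Let $\dim B\le d$ and $k\ge d^2+1$.*

1. *If $\theta<0$ on all nonzero submodules of $B$, then $\{X:h^0(X,B)\ne0\}$ has codimension at least $2$.*
2. *If $\theta>0$ on all nonzero quotients of $B$, then $\{X:h^1(X,B)\ne0\}$ has codimension at least $2$.*
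3. *If $B$ is $\theta$-stable, then $\{X:h^0(X,B)\ne0\}$ has codimension at least $1$.*

*Proof.* For a nonzero dimension vector $e$, consider the triples $(I,[\phi],X)$ such that

- $I\subseteq B$ is a submodule of dimension vector $e$;
- $\phi:P_0^k\to I$ is a surjection, taken up to scalars;
- $\phi X=0$.

The submodules $I$ form a variety of dimension at most $d^2$. For fixed $\phi$, the map $X\mapsto\phi X$ is onto $\operatorname{Hom}(P_1^k,I)$, because $P_1$ is projective. Hence the triples form a variety of dimension at most
$$d^2+k\dim\operatorname{Hom}(P_0,I)-1+\dim M_k(H)-k\dim\operatorname{Hom}(P_1,I).$$
Its image in $M_k(H)$ has codimension at least $1-k\theta(e)-d^2$. If $\theta(e)<0$, then $\theta(e)\le-1$ by integrality, and this codimension is at least $2$. Taking the union over $e$ proves (1).

For (3), the only additional case is $I=B$. Here $I$ is unique, so the term $d^2$ can be omitted, and the codimension is at least $1$.

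For (2), apply (1) to the opposite algebra, the module $DB$, and the presentation $\operatorname{Hom}_A(X,A)$. This dualizes the linear map that defines $h^0$ and $h^1$, exchanges quotients with submodules, and changes the sign of the weight. ∎

### 3.2. The semistable subquotient

We use the Harder–Narasimhan filtration in the form given in [BKT]. The submodules of $B$ on which $\theta$ is maximal are closed under sums and intersections. Let $B^-\subseteq B^+$ be the smallest and the largest of them. Then $\theta>0$ on nonzero quotients of $B^-$, and $\theta<0$ on nonzero submodules of $B/B^+$. The module
$$B^{\rm ss}=B^+/B^-$$
has a filtration with $\theta$-stable factors.

**Proposition 3.2.** *Let $\dim B\le d$ and $k\ge d^2+1$. Then $h^0(X,B)\ge k\theta(B^-)$ for all $X$. Outside a closed invariant subset of $M_k(H)$ of codimension at least $2$,*
$$h^0(X,B)=k\theta(B^-)+h^0(X,B^{\rm ss}).$$

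*Proof.* For all $X$ we have $h^0(X,B)\ge h^0(X,B^-)\ge k\theta(B^-)$.

By Lemma 3.1, both $h^1(X,B^-)$ and $h^0(X,B/B^+)$ vanish outside a closed invariant set of codimension at least $2$. Where they vanish, the six-term sequences give
$$h^0(X,B)=h^0(X,B^-)+h^0(X,B/B^-)=k\theta(B^-)+h^0(X,B^{\rm ss}).\qquad∎$$

## 4. The test modules of a loop

This section converts the eigenvalues of a loop into modules. We keep the notation (2.1) and fix a reduction with a loop $H_t/H'\cong\operatorname{End}(W)$.

For $k\ge1$, let
$$\Sigma_k=x\cdot1_k+M_k(H_t).$$
For $X\in\Sigma_k$, let $\overline X\in\operatorname{End}(W^k)$ be the class of $X-x\cdot1_k$ modulo $M_k(H')$. The map $X\mapsto\overline X$ is affine and surjective. Therefore
$$D_{k,\lambda}=\{X\in\Sigma_k:\det(\overline X-\lambda)=0\}$$
is a nonempty hypersurface in $\Sigma_k$ for every $\lambda\in\Bbbk$.

**Theorem 4.1.** *There are an integer $d$ and modules $B_\lambda$, for $\lambda\in\Bbbk$, of dimension at most $d$, with the following property. For every $k\ge1$ and every $X\in D_{k,\lambda}$,*
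$$h^0(X,B_\lambda)>\min_{X'\in\Sigma_k}h^0(X',B_\lambda).$$

The next two subsections prove this theorem.

### 4.1. Pointed presentations

A *pointed presentation* is a map $z:Q_1\to Q_0$ between projectives, together with maps $\iota_i:P_i\to Q_i$ for $i=0,1$. No commutativity is required. For $X\in M_k(H)$, put
$$\operatorname{Mor}(z,X)=\{(f_1,f_0)\mid f_i:Q_i\to P_i^k,\ Xf_1=f_0z\}.$$
Let $T(z,X)$ be the image, and $K(z,X)$ the kernel, of the map
$$\operatorname{Mor}(z,X)\longrightarrow G^k,\qquad(f_1,f_0)\longmapsto(f_1\iota_1,f_0\iota_0).$$

Choose $u\in H_t$ lifting the identity of $W$. Fix $\lambda$, and put $y=x+\lambda u$ and $H_{t+1}=H'$.

**Lemma 4.2.** *There are pointed presentations $z_0,\dots,z_{t+1}$ such that, for all $k\ge 1$ and all $X\in\Sigma_k$,*
$$T(z_s,X)=\{\varphi\in G^k:X\varphi-\varphi y\in H_s^k\}. \tag{4.1}$$
*They do not depend on $k$, and their underlying projectives do not depend on $\lambda$.*

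*Proof.* Let $z_0:P_1\to P_0\oplus P_1$ be the inclusion of the second summand. Take $\iota_1=\mathrm{id}$, and let $\iota_0$ be the inclusion of the first summand. Every pair $(\varphi_1,\varphi_0)$ extends to a morphism by taking $f_0=(\varphi_0,X\varphi_1)$. So $T(z_0,X)=G^k$, as required.

Suppose that $z_s:Q_1\to Q_0$ and its maps $\iota_i$ have been constructed for some $s\le t$. Choose a basis $h_1,\dots,h_r$ of $H_{s+1}$, and define
$$z_{s+1}=\begin{pmatrix}y&&&\\ \iota_0h_1&z_s&&\\ \vdots&&\ddots&\\ \iota_0h_r&&&z_s\end{pmatrix}:\ P_1\oplus Q_1^r\longrightarrow P_0\oplus Q_0^r .$$
Point it by the inclusions of the first summands.

A morphism $z_{s+1}\to X$ consists of an element $\varphi\in G^k$ and morphisms $f^1,\dots,f^r:z_s\to X$ satisfying
$$X\varphi_1-\varphi_0y=\sum_{j=1}^r f_0^j\iota_0h_j .$$
By induction and Lemma 2.2(4), $T(z_s,X)=S_s^k$. As the $f^j$ vary independently, the right side therefore ranges over $\sum_jS_s^kh_j$. This space is $H_{s+1}^k$, because $S_s$ contains $1$ and preserves $H_{s+1}$. Hence (4.1) holds for $s+1$. ∎

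### 4.2. Proof of Theorem 4.1

Write $z=z_{t+1}:Q_1\to Q_0$, and set
$$B_\lambda=\ker(\nu z:\nu Q_1\to\nu Q_0),\qquad d=\dim\nu Q_1 .$$
Let $X\in\Sigma_k$. We first compare $h^0(X,B_\lambda)$ with $\dim\operatorname{Mor}(z,X)$.

The space $\operatorname{Mor}(z,X)$ is the kernel of the map $(f_1,f_0)\mapsto Xf_1-f_0z$. With $C=\operatorname{coker}X$, the cokernel of this map is
$$\operatorname{coker}\bigl(\operatorname{Hom}(Q_0,C)\to\operatorname{Hom}(Q_1,C)\bigr)\cong D\operatorname{Hom}(C,B_\lambda).$$
The source and target of the map do not depend on $X$. Hence
$$h^0(X,B_\lambda)=\dim T(z,X)+\dim K(z,X)+c_k \tag{4.2}$$
for a constant $c_k$.

Next we compute $T(z,X)$, which is contained in $S_t^k$ by Lemma 2.2(4). Since $W$ is simple, the natural map
$$S_t^k\longrightarrow\operatorname{End}(W)^k=\operatorname{Hom}_\Bbbk(W,W^k),\qquad\varphi\longmapsto\overline\varphi,$$
is surjective. For $\varphi\in S_t^k$, we have $x\varphi-\varphi x\in(H')^k$ by the definition of a loop. So the class of $X\varphi-\varphi y$ modulo $(H')^k$ is $(\overline X-\lambda)\overline\varphi$. By (4.1),
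$$\dim T(z,X)=\dim W\cdot\dim\ker(\overline X-\lambda)+c_k' \tag{4.3}$$
for a constant $c'_k$.

Finally, $K(z,X)$ is the solution space of linear equations that depend polynomially on $X$. Its dimension is therefore minimal on a dense open subset of $\Sigma_k$. Choose $X'$ in this subset and outside $D_{k,\lambda}$. For every $X\in D_{k,\lambda}$, equations (4.2) and (4.3) give $h^0(X,B_\lambda)>h^0(X',B_\lambda)$. ∎

## 5. The forest algorithm

Here we make Proposition 2.4 effective. We keep all entries of $x$ in $\{0,1\}$ and record the semisimple quotient of $S_t$ combinatorially. This avoids both coefficient growth and the computation of Wedderburn decompositions.

### 5.1. Bimodule problems

Let $\Gamma$ be a basic algebra with primitive idempotents $\varepsilon_i$, and let $M$ be a finite-dimensional $\Gamma$-bimodule. Let $V_i=\Bbbk^{d_i}$ and $N=\sum_i d_i$. Put
$$G=\bigoplus_{i,j}\varepsilon_j\Gamma\varepsilon_i\otimes\operatorname{Hom}(V_i,V_j),\qquad H=\bigoplus_{i,j}\varepsilon_jM\varepsilon_i\otimes\operatorname{Hom}(V_i,V_j).$$
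The pair (2.1) has this form, with $N=|\theta|$.

Fix a basis $m_1,\dots,m_r$ of $M$ such that each $m_\alpha$ lies in some $\varepsilon_jM\varepsilon_i$ and each span $\langle m_\alpha,\dots,m_r\rangle$ is a sub-bimodule. Such a basis is obtained by refining the radical filtration. It can be selected in polynomial time from products of the given basis elements, using Gaussian elimination.

Call the standard basis vectors of the $V_i$ *points*. Regard a basis element $m_\alpha\otimes E_{vu}$ of $H$ as an edge from the point $u$ to the point $v$, labelled $\alpha$. A *forest* is a sum of distinct basis elements whose edges form a forest on the $N$ points.

**Theorem 5.1.** *Suppose that $\Gamma$ and $M$ are given over $\mathbb Q$ or a finite field. A deterministic algorithm, polynomial in $N$ and in the size of the input, decides whether $H$ has a rigid element. If it does, the algorithm returns a rigid forest whose trees are its indecomposable summands.*

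### 5.2. The data maintained by the algorithm

At each stage we have a reduction in which $x$ is a forest, together with the following data.

**(a) Classes.** The trees of $x$ are partitioned into classes. The $n_a$ trees of a class $a$ are numbered. They are identified with a model tree by bijections that preserve labelled edges and the index $i$ of each point.

A *block* is the set of $n_a$ points corresponding to one vertex of a model tree. Its span is identified with $W_a=\Bbbk^{n_a}$. The algebra $E=\prod_a\operatorname{End}(W_a)$, acting simultaneously on all blocks, is a subalgebra of $G$ that commutes with $x$.

**(b) Orders.** The blocks in each $V_i$ are ordered so that the image of $S_t$ in $G/\operatorname{rad}G=\prod_i\operatorname{End}(V_i)$ is block upper triangular. Diagonal blocks belonging to the same class are equal. Thus $S_t=E\oplus J$, where $J$ is the nilpotent ideal of elements whose diagonal blocks vanish.

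**(c) Cells.** The space $H_t$ is a sum of *cells* $m_\alpha\otimes\operatorname{Hom}(\langle q\rangle,\langle p\rangle)$, where $p$ and $q$ are blocks.

Initially $x=0$, the points of each $V_i$ form one class, and all cells are present.

### 5.3. Proof of Theorem 5.1

Suppose that $H_t\ne0$. Among its cells with the smallest label $\alpha$, choose those with the last target block $p$. Among these, choose the cell with the first source block $q$. Let $H'$ be the sum of all other cells of $H_t$.

We claim that $H'$ is an $S_t$-bimodule. Modulo larger labels, left multiplication by $S_t$ fixes the source block and moves the target block weakly earlier. Right multiplication fixes the target block and moves the source block weakly later. So no product of another cell with $S_t$ has a component in the chosen cell. Since $H_t$ is an $S_t$-bimodule, the claim follows.

Let $a$ and $b$ be the classes of $p$ and $q$. Then $L=H_t/H'=\operatorname{Hom}(W_b,W_a)$. Compute $S_t$ from the linear conditions $[g,x]\in H_t$, and compute the derivation $\delta:S_t\to L$ induced by $[-,x]$. There are three cases.

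*Case 1: $\delta\ne0$.* Since $\delta(E)=0$, the restriction of $\delta$ to $J$ is nonzero. It is a bimodule map to the simple bimodule $L$, so it is surjective. Set $H_{t+1}=H'$, and keep $x$, the classes and the orders.

*Case 2: $\delta=0$ and $a=b$.* This is a loop. Stop. By Proposition 2.4 there is no rigid element.

*Case 3: $\delta=0$ and $a\ne b$.* For each $\ell\le\min(n_a,n_b)$, join the $\ell$-th point of $q$ to the $\ell$-th point of $p$ by an edge labelled $\alpha$. This adds to $x$ a map $f\in L$ of maximal rank, so $H_{t+1}=H'$ extends the reduction.

The new element is a forest. The joined trees form a new class, and the remaining trees keep their classes. If $n_a\ne n_b$, each block of the larger class splits into a joined part and a remaining part. We have
$$S_{t+1}=\{g\in S_t:g_af=fg_b\},$$
where $g_a$ and $g_b$ are the diagonal blocks. If $n_a>n_b$, then $g_a$ preserves the image of $f$ and restricts there to $g_b$. We put the joined parts first. If $n_a<n_b$, then $g_b$ preserves $\ker f$ and induces $g_a$ on the quotient. We put the remaining parts first. If $n_a=n_b$, then $g_a=g_b$. In each situation (a)–(c) persist.

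The algorithm takes at most $\dim H$ steps. Each step solves a linear system of polynomial size, formed afresh from the original structure constants and the entries $0,1$ of $x$. The bit complexity is therefore polynomial.

If $H_t=0$ is reached, then $x$ is rigid and $S_t$ is its endomorphism algebra. Since $S_t/J=E$, the idempotent of each tree is primitive. So the trees are indecomposable. ∎

In particular, an indecomposable rigid presentation with $N$ projective summands has a matrix with $N-1$ nonzero entries, all of them basis elements. Compare Ringel's theorem for hereditary algebras [Ri] and the tree property of canonical matrices in [Se].

## 6. The proof of the Main Theorem

We now combine the test modules of Section 4 with the estimates of Section 3.

### 6.1. Proof of the Main Theorem

Suppose first that $\theta$ is rigid. Then the $\theta$-semistable modules form the module category of a finite-dimensional algebra with at most $n$ simple modules [BST, Yu]. Its simple objects are the $\theta$-stable modules. So $\theta$ is not movable.

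Suppose now that $\theta$ is not rigid. Proposition 2.4 gives a reduction with a loop. Let $d$ and $B_\lambda$ be as in Theorem 4.1. Assume, for a contradiction, that there are only finitely many $\theta$-stable modules of dimension at most $d$, say $U_1,\dots,U_m$. Fix $k=d^2+1$, and put
$$Y=\bigcup_{j=1}^m\{X\in\Sigma_k:h^0(X,U_j)\ne0\}.$$
By Lemma 3.1(3) and Lemma 2.2(2),(3), the set $Y$ is a proper closed subset of $\Sigma_k$.

Fix $\lambda$. By Proposition 3.2 and Lemma 2.2(2),(3), the equality
$$h^0(X,B_\lambda)=k\theta(B_\lambda^-)+h^0(X,B_\lambda^{\rm ss})$$
holds outside a subset of codimension at least $2$ in $\Sigma_k$. It therefore holds on a dense subset of the hypersurface $D_{k,\lambda}$.

On that hypersurface, Theorem 4.1 and the inequality in Proposition 3.2 give
$$h^0(X,B_\lambda)>k\theta(B_\lambda^-).$$
Hence $h^0(X,B_\lambda^{\rm ss})\ne0$ on a dense subset of $D_{k,\lambda}$. The module $B_\lambda^{\rm ss}$ is filtered by the $U_j$, so this dense subset lies in $Y$. Since $Y$ is closed, $D_{k,\lambda}\subseteq Y$.

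Every matrix has an eigenvalue, so
$$\Sigma_k=\bigcup_{\lambda\in\Bbbk}D_{k,\lambda}\subseteq Y,$$
a contradiction. Thus there are infinitely many $\theta$-stable modules of dimension at most $d$, and infinitely many of them share a dimension vector. This proves part (1).

Part (2) follows from part (1) and Theorem 5.1, applied to (2.1). ∎

### 6.2. Consequences for weights and algebras

Let $\overline{\mathcal T}_\theta$ be the torsion class of modules all of whose quotients have $\theta\ge0$.

**Corollary 6.1.** *For a weight $\theta$, the following are equivalent.*

1. *$\theta$ is rigid.*
2. *There are at most $n$ isomorphism classes of $\theta$-stable modules.*
3. *There are finitely many isomorphism classes of $\theta$-stable modules in each dimension.*
4. *$\overline{\mathcal T}_\theta$ is generated, as a torsion class, by a single module.*

*Proof.* The first three conditions are equivalent by Section 6.1. If $\theta$ is rigid, then $\overline{\mathcal T}_\theta$ is functorially finite [BST, Yu], which gives (4).

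Suppose that $B$ generates $\overline{\mathcal T}_\theta$. Then $B^+=B$, and every $\theta$-stable module $U$ receives a nonzero map from $B$. This map kills $B^-$, so $U$ is one of the finitely many stable factors of $B^{\rm ss}$. This gives (3). ∎

**Corollary 6.2.** *An algebra has a non-rigid weight if and only if it has a movable weight. In that case it has infinitely many pairwise Hom-orthogonal bricks of one dimension vector. In particular:*

1. *Demonet's conjecture and the stable second Brauer–Thrall conjecture are equivalent for each algebra.*
2. *The stable and the brick versions of the second Brauer–Thrall conjecture hold for every algebra whose $g$-vector fan is not dense.*

*Proof.* Non-isomorphic $\theta$-stable modules are Hom-orthogonal bricks. A fan that is not dense misses an integer point. Now apply the Main Theorem. ∎

## 7. Some illustrative instances

This section applies the results to two sources of cluster categories: preprojective algebras and plane curve singularities.

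### 7.1. Multisegments

Let $Q$ be a Dynkin quiver. By [Lu], the irreducible components of the module varieties of its preprojective algebra are the closures $Z_R$ of the conormal bundles to the orbits of representations $R$ of $Q$. For the linear quiver of type $A$, the representations $R$ correspond to multisegments.

**Corollary 7.1.** *Given $R$ as a list of indecomposable summands, one can decide in deterministic polynomial time whether $Z_R$ has an open orbit, and construct a point of that orbit when it exists. For a multisegment, the number of arithmetic operations is polynomial in the number of segments.*

*Proof.* The conormal space at $R$ is $H=D\operatorname{Ext}^1(R,R)$, a bimodule over $G=\operatorname{End}(R)$. The component $Z_R$ has an open orbit exactly when $G^\times$ has an open orbit in $H$.

This is a bimodule problem as in Section 5.1. The algebra $\Gamma$ and the bimodule $M$ are formed from the distinct summands of $R$, and their structure constants are found by linear algebra. For segments, the relevant Hom and Ext spaces have dimension at most one, and the structure constants can be taken in $\{0,1\}$. Apply Theorem 5.1. ∎

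**Example 7.2.** Consider Leclerc's multisegment $[4,5]+[2,4]+[3,3]+[1,2]$ from [Le]. The space $H$ has four coordinates. They join each of $[1,2]$ and $[4,5]$ to each of $[2,4]$ and $[3,3]$. The radical of $G$ acts trivially.

The algorithm adds three edges, which form a tree, and then finds a loop at the fourth. So there is no open orbit. The invariant it finds is the alternating product of the four coordinates.

### 7.2. Quivers of plabic fences and morsifications

Let $Q$ be the quiver of a plabic fence or of a malleable divide. By [Ca, Sections 4.1 and 6.2], it belongs to the class $\mathcal P$. It therefore has a unique non-degenerate potential up to right-equivalence, and its Jacobian algebra $A$ is finite-dimensional [La].

The rigid weights of $A$ are the $g$-vectors of rigid objects of its cluster category [AIR]. The Main Theorem accounts for all other integer points: each has a moduli space of stable $A$-modules of positive dimension.

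Given the structure constants of $A$, one can also test whether distinct weights $\theta_1,\dots,\theta_n$ are the $g$-vectors of a cluster-tilting object. Run the algorithm on $\theta_1+\dots+\theta_n$, and check that it returns $n$ trees with the prescribed weights. No mutation sequence is needed, and the test does not produce one.

## 8. Further comments and examples

The following examples show why three stronger statements should not be expected.

### 8.1. Stable modules do not detect every invariant

Let $K_2$ be the path algebra of the Kronecker quiver, and let $A=K_2\otimes\Bbbk[\epsilon]/(\epsilon^2)$. Choose the indecomposable projectives $P_1,P_0$ so that $H=(\Bbbk[\epsilon]/(\epsilon^2))^2$.

General orbits are represented by $(1,\lambda_0+\lambda_1\epsilon)$, so they depend on two parameters. The central nilpotent element $\epsilon$ acts by zero on every stable module. Hence stable modules see $\lambda_0$ but not $\lambda_1$. This is why the proof stops at the first loop.

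### 8.2. Integrality is necessary

For the Kronecker quiver with three arrows, a real weight of irrational slope vanishes on no nonzero dimension vector. It therefore has no stable modules. Such weights occur throughout the open sector not covered by the $g$-vector fan. So the dichotomy fails for real weights.

### 8.3. Other generic ranks

Let $C_1,\dots,C_m$ be $r\times r$ matrices. There is a triangular algebra with three indecomposable projectives such that
$$\operatorname{Hom}(P_1,P_0)=\Bbbk^m,\qquad \operatorname{Hom}(P_2,P_1)=\operatorname{Hom}(P_2,P_0)=\Bbbk^r,$$
and composition is given by the $C_i$. For $x=(x_i):P_1\to P_0$, we have
$$\operatorname{Hom}(P_2,\operatorname{coker}x)=\operatorname{coker}\Bigl(\sum_i x_iC_i\Bigr).$$
Computing the dimension vector of the cokernel of a general presentation is thus at least as hard as symbolic determinant identity testing. A deterministic polynomial-time algorithm for that problem would imply circuit lower bounds [KI]. Theorem 5.1 avoids it by stopping as soon as a continuous parameter appears.
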